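\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{rep}[2]{\renewcommand{\repname}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

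\begin{document}
\title[Optimality of Dirichlet's theorem]{The optimality of Dirichlet's theorem in abelian groups and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirichlet's pigeonhole argument applies to homomorphisms from a torsion-free abelian group to a compact connected abelian group, for arbitrary invariant metrics on the two groups. We prove a converse in the same generality, with constants independent of the groups. Under a mild growth condition, which allows infinite dimension on both sides, it shows that badly approximable homomorphisms exist. We also prove Schmidt's conjecture for arbitrary countable families of doubling metrics, and we find an optimal Dirichlet function for every cobounded subgroup of a Banach space.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A \emph{norm} on an abelian group is a function $|\cdot|$ for which $(x,y)\mapsto|x-y|$ is a metric. A \emph{Diophantine pair} $(\Gamma,G)$ consists of two nontrivial abelian groups:
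\begin{itemize}
\item[(I)] a torsion-free group $\Gamma$, with a norm $|\cdot|$ whose balls are finite, and
\item[(II)] a compact connected group $G$, with a norm $\|\cdot\|$ inducing its topology.
\end{itemize}
Writing $\mu$ for the Haar probability measure of $G$, we put
\[
N(R)=\#\{\gamma\in\Gamma:|\gamma|\le R\},\quad V(r)=\mu\{y\in G:\|y\|\le r\},\quad \Delta(R,r)=N(R)V(r).
\]
\end{definition}

The points to be studied are the homomorphisms $\phi:\Gamma\to G$, and the question is how small $\|\phi(\gamma)\|$ can be in terms of $|\gamma|$. For $(\Z^n,\T^m)$, where $\T=\R/\Z$, this is the theory of $m$ linear forms in $n$ variables. Norms such as $\max_i|q_i|^{s_i}$ with $0<s_i\le1$ give approximation with weights. But $\Gamma$ may also be $\Z[1/p]$, or $\Q$, or a group of infinite rank, and $G$ may be a solenoid or $\T^\N$. The balls need not be convex in any sense. Even on $\T$ there are norms, such as $\sup_k2^{-k}\dist(n_ky,\Z)$, whose small balls have unboundedly many components.

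Fishman, Simmons, and Urba\'nski \cite{FSU} formalized the notion of an optimal Dirichlet-type theorem. The first two questions which they attach to a Diophantine space are to find such a theorem and to determine the size of the set of badly approximable points. Our aim is to answer these questions for a whole class of spaces at once. We show that the pigeonhole principle gives the correct rate for reasons which involve only the group structure.

{\bf Convention 1.} The main results are labelled by the numbers they carry in Sections \ref{secgeneral}--\ref{secbanach}.

{\bf Convention 2.} $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The constant $C$ is absolute unless we indicate otherwise.

{\bf Convention 3.} $\HD$ denotes Hausdorff dimension, $e(y)=e^{2\pi iy}$, and $kP$ is the $k$-fold sumset of a set $P$. Balls are closed unless called open.

\subsection{Dirichlet's theorem for Diophantine pairs}
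The following is the usual pigeonhole argument; see \cite{PetscheVaaler} for a version in arbitrary compact groups.

\begin{proposition}[Dirichlet-type theorem]\label{propdirichlet}
If $\Delta(R/2,r/2)>1$, then for every $\phi\in\Hom(\Gamma,G)$ there exists $\gamma$ with $0<|\gamma|\le R$ and $\|\phi(\gamma)\|\le r$.
\end{proposition}
\begin{proof}
Two of the balls $B(\phi(\gamma),r/2)$ with $|\gamma|\le R/2$ must intersect.
\end{proof}

\begin{definition}
A homomorphism $\phi:\Gamma\to G$ is \emph{badly approximable} if there exists $C>0$ such that
\begin{equation}\label{BA}
\Delta\big(C|\gamma|,\,C\|\phi(\gamma)\|\big)\ge1\quad\text{for all }\gamma\ne0.
\end{equation}
\end{definition}

Such a homomorphism shows that Proposition \ref{propdirichlet} is sharp at every scale, up to a constant factor in the radii. To prove \eqref{BA} it is enough to bound its left hand side below by a positive constant, because
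\begin{equation}\label{lineargrowth}
N(3mR)\ge mN(R)\quad\text{whenever $m\in\N$ and $N(R)>1$.}
\end{equation}
Indeed, $\Gamma$ is countable and torsion-free, so it embeds in $\R$. If $\gamma_0$ is the largest element of $B(0,R)$ under this embedding, then the translates of $B(0,R)$ by $0,3\gamma_0,\ldots,3(m-1)\gamma_0$ are disjoint.

\subsection{The classical case}
For $(\Z^n,\T^m)$ with the usual norms, badly approximable systems of linear forms go back to Perron \cite{Perron}, and Schmidt \cite{Schmidt} proved that they have full dimension. The weighted versions are due to Pollington and Velani \cite{PV} and to Kleinbock and Weiss \cite{KW}. Kristensen, Thorn, and Velani \cite{KTV} gave an abstract framework, in which a local sparsity property of the rational points is assumed and has to be checked in each example. Chen and Haynes \cite{ChenHaynes} treated diagonal approximation in solenoids.

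Schmidt's conjecture asserts that a point can be badly approximable for several weights at once. It was proved in the plane by Badziahin, Pollington, and Velani \cite{BPV} and for vectors in any dimension by Beresnevich \cite{Beresnevich}; see also \cite{An,BNY}. Recently Wu \cite{Wu} settled the case of matrices, by showing that weighted badly approximable matrices form a hyperplane absolute winning set.

In each of these examples the dimension is finite and the balls have a prescribed shape, so that determinants and the geometry of numbers are available. A general Diophantine pair has no such structure.

\subsection{Main theorems}

\subsubsection{General case}
For one pair $(R,r)$ with $\Delta(R,r)<1$, a random homomorphism has a positive probability of admitting no solution to $0<|\gamma|\le R$, $\|\phi(\gamma)\|\le r$. This is the argument of the Minkowski--Hlawka theorem. It cannot be summed over all scales, and in the classical case badly approximable points have measure zero. Our first theorem recovers nearly the same bound at all scales simultaneously.

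\begin{rep}{Theorem}{thmgeneral}
Fix $0<\eps<1$ and $0<\eta\le1/10$. There exists $c=c(\eps,\eta)>0$ such that every Diophantine pair admits a homomorphism $\phi:\Gamma\to G$ with the following property. Whenever $R,r>0$ satisfy
\begin{equation}\label{small}
\Delta\big((1+10\eta)R,(1+10\eta)r\big)\le c\,\Delta(\eta R,\eta r)^\eps,
\end{equation}
we have $\|\phi(\gamma)\|\ge r$ for all $\gamma$ with $0<|\gamma|\le R$.
\end{rep}

The factor $\Delta(\eta R,\eta r)^\eps$ is harmless unless the rate of growth of the balls changes abruptly.

\begin{definition}
A Diophantine pair is \emph{doubling} if $N(2R)/N(R)$ and $V(2r)/V(r)$ are bounded. It is \emph{tame} if there exists $K\ge2$ such that both $F=N$ and $F=V$ satisfy
\[
\frac{F(2\rho)}{F(\rho/10)}\le K\left(\frac{F(K\rho)}{F(2\rho)}\right)^K\quad\text{for all }\rho>0.
\]
\end{definition}

Doubling pairs are tame. The inequality also holds for $N$ if $\log N(R)$ is comparable to a power of $R$ at infinity, and for $V$ if $\log(1/V(r))$ is comparable to a power of $1/r$ at zero.

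\begin{rep}{Theorem}{thmtame}
Every tame Diophantine pair has a badly approximable homomorphism, for which the constant in \eqref{BA} depends only on $K$. If moreover $\Gamma=\Z$, so that $\Hom(\Gamma,G)=G$, then the badly approximable points form a set of dimension $\HD(G)$.
\end{rep}

\begin{example}
Let $\Gamma$ be the group of finitely supported integer sequences with the norm $|q|=\max_iw_i|q_i|$, where $(w_i)$ is any positive sequence tending to infinity, and let $G=\T$. Then $N(R)=\prod_i(2\lfloor R/w_i\rfloor+1)$. Each $i$ with $w_i\le2R$ contributes at most $41$ to $N(2R)/N(R/10)$ and at least $5/3$ to $N(4R)/N(2R)$, so the pair is tame with $K=20$. Hence there exists $\alpha\in\R^\N$ with
\[
\dist(q\cdot\alpha,\Z)\ge\frac1{C\,N(C|q|)}\quad\text{for all }q\ne0,
\]
where $C$ does not depend on $(w_i)$. By Proposition \ref{propdirichlet}, only the value of $C$ can be improved.
\end{example}

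Since $c(\eps,\eta)$ does not depend on the dimension, Theorem \ref{thmgeneral} also has a consequence for the classical approximation constants.

\begin{rep}{Corollary}{corconstants}
Give $\R^n$ and $\R^m$ any vector space norms, with unit balls of volumes $v_1$ and $v_2$. There is a real $m\times n$ matrix $Y$ with
\[
v_1v_2\liminf_{q\in\Z^n,\ |q|\to\infty}|q|^n\dist(Yq,\Z^m)^m\ge e^{-o(m+n)},
\]
where the error term is uniform in the norms.
\end{rep}

This is the exponential order of the Minkowski--Hlawka bound. The traditional lower bounds (e.g. \cite{Cassels}) come from number fields and are limited by the size of their discriminants.

\begin{remark}
If the balls of $G$ shrink so fast that $\sum_kV(2^{-k-1})/V(2^{-k})<\infty$, then almost every homomorphism is badly approximable by the Borel--Cantelli lemma, whether or not the pair is tame. We do not know whether tameness can be removed from Theorem \ref{thmtame} altogether.
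\end{remark}

\subsubsection{Doubling case}
Here the weights in Schmidt's conjecture can be replaced by arbitrary norms.

\begin{rep}{Theorem}{thmschmidt}
Suppose that $\Gamma$ and $G$ are given countably many pairs of norms, each of which makes $(\Gamma,G)$ a doubling Diophantine pair. Then some homomorphism is badly approximable for all of them. If $(\Gamma,G)=(\Z^n,\T^m)$, then the set of such homomorphisms has dimension $mn$ in the usual metric of $\T^{mn}$.
\end{rep}

No relation between the different norms is assumed, and their doubling constants may be unbounded. The theorem contains the existence and full dimension statements for weighted vectors and matrices quoted above, though not the winning properties.

\subsubsection{Banach space case}
Let $X$ be a real Banach space, and let $\Lambda\le X$ be a subgroup which is not dense and is \emph{cobounded}, i.e. $\sup_x\dist(x,\Lambda)<\infty$. We do not assume that $\Lambda$ is discrete. The height $H(z)$ of $z\in\Q\Lambda$ is the least $q\in\N$ with $qz\in\Lambda$. In the terminology of \cite{FSU}, a function $\psi$ is \emph{Dirichlet} if each $x\in X$ is a limit of points $z\in\Q\Lambda$ with $\|x-z\|\le C_x\psi(H(z))$. It is \emph{uniformly Dirichlet} if $C_x$ can be taken constant, and \emph{optimal} if no Dirichlet function is $o(\psi)$. Define the entropy numbers
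\[
e_n=\inf\{r>0:X=F+\Lambda+B(0,r)\text{ for some $F$ with }\#F\le n\}.
\]

\begin{rep}{Theorem}{thmbanach}
The function $\psi(q)=e_q/q$ is an optimal uniformly Dirichlet function. In fact, there exists $x\in X$ such that $\dist(qx,\Lambda)\ge e_q/1000$ for all $q\in\N$.
\end{rep}

For $\Z^d\le\R^d$ this gives the rate $q^{-1-1/d}$. For a cobounded lattice in infinite dimensions we have $\inf_ne_n>0$, and we recover the rate $1/q$ of \cite{FSU}. Intermediate rates occur as well. If $X=c_0$ and $\Lambda=\bigoplus_ii^{-s}\Z$ with $s>0$, then $\psi(q)$ is comparable to $q^{-1}(\log q)^{-s}$.

\subsection{Method}
We look for $\phi$ on a one-parameter subgroup of $\Hom(\Gamma,G)$, using the one-sided local lemma of Peres and Schlag \cite{PeresSchlag}. The difficulty is that on a short interval of parameters there may be far more approximations than the average predicts. We bound their number by an exponential sum which is symmetric in $\Gamma$ and the dual group $\widehat G$. An excess of approximations forces an excess for the transposed problem at a coarser scale, and vice versa. This gives a closed system of bad events, each of which has small density in \emph{every} interval of a suitable length.

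Alternating between a system and its transpose is an idea from \cite{Schmidt}, and working along a line or curve is as in \cite{BPV,Beresnevich}. Convolution majorants, large spectra, and Ruzsa's covering lemma are standard tools of additive combinatorics \cite{TaoVu}. Theorem \ref{thmbanach} has a separate geometric proof.

\section{Obstacles on the real line}\label{secobstacles}

\subsection{Avoiding obstacles}
\begin{definition}
Let $0<\omega\le\Omega<\infty$. A set $Z\subset\R$ is an \emph{obstacle} with \emph{band} $[\omega,\Omega]$ and \emph{density} $\delta$ if its $1/\Omega$-neighborhood occupies at most a proportion $\delta$ of every interval of length $1/\omega$.

Suppose that each member of a family of obstacles is assigned a \emph{cost} $x\in(0,1/2]$. The \emph{load} $L$ of a member with band $[\omega,\Omega]$ is the total cost of the members whose bands have their upper endpoint in $(\omega/2,\Omega]$. The family is \emph{sparse} if every member satisfies
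\begin{equation}\label{sparse}
4\delta e^{2L}\le x.
\end{equation}
\end{definition}

The next lemma is a form of the argument of \cite{PeresSchlag}.

\begin{lemma}\label{lemlocal}
A finite sparse family does not cover $\R$. This remains true if $4$ is replaced by $2$ in \eqref{sparse}.
\end{lemma}
\begin{proof}
Number the obstacles $Z_1,Z_2,\ldots$ so that $\Omega_1\le\Omega_2\le\cdots$. Let $Z_m'$ be the union of the dyadic intervals of length in $(1/(2\Omega_m),1/\Omega_m]$ which meet $Z_m$. Let $U_0$ be a dyadic interval longer than every $2/\omega_m$, and put $U_m=U_{m-1}\setminus Z_m'$. We show by induction that the Lebesgue measures satisfy $|U_m|\ge(1-x_m)|U_{m-1}|$.

Let $m'$ be the last index with $\Omega_{m'}\le\omega_m/2$, or $m'=0$ if there is none. Then $U_{m'}$ is a union of dyadic intervals of length in $[1/\omega_m,2/\omega_m)$. Since $(1-x)^{-1}\le e^{2x}$ for $x\le1/2$, the induction hypothesis gives
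\[
|Z_m'\cap U_{m-1}|\le|Z_m'\cap U_{m'}|\le2\delta_m|U_{m'}|\le2\delta_me^{2L_m}|U_{m-1}|\le x_m|U_{m-1}|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemdimension}
Let $X$ be a compact normed abelian group with a dense one-parameter subgroup $(\phi_t)$, and let $h(\rho)>0$ be such that $\|\phi_t\|\le\rho$ for $|t|\le h(\rho)$. Let $\BB_1\supset\BB_2\supset\cdots$ be closed subsets of $X$, and fix $w,C,\rho_0>0$. Suppose that each set $\{t:\phi_t\notin\BB_n\}$ is covered by a finite sparse family in which, for all $\rho\le\rho_0$, the members with $\Omega\le1/h(\rho)$ have total cost at most $w\log(1/\rho)+C$. Then
\[
\HD\Big(\bigcap_n\BB_n\Big)\ge\HD(X)-2w.
\]
\end{lemma}
\begin{proof}
Fix $s<\HD(X)$. Balls of small radius $\rho$ have Haar measure at most $\rho^s$. Otherwise, for arbitrarily small $\rho$, the space $X$ could be covered by $\rho^{-s}$ balls of radius $2\rho$.

Suppose that $\HD(\bigcap_n\BB_n)<s-2w$. Cover $\bigcap_n\BB_n$ by finitely many open balls $B_k$ of radii $\rho_k$, with $\sum_k\rho_k^{s-2w}$ as small as we like. By compactness they cover some $\BB_n$. The translation flow is uniquely ergodic, so for small enough $\omega$ the set $\{t:\phi_t\in B_k\}$ is an obstacle with band $[\omega,1/h(\rho_k)]$ and density $2(2\rho_k)^s$. Give it the cost $2^{s+2}e^{2C+1}\rho_k^{s-2w}$, and add it to the family belonging to $\BB_n$.

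We may assume that the new costs sum to at most $1/4$. Then all the obstacles, old and new, satisfy $2\delta e^{2L}\le x$. Since they cover $\R$, this contradicts Lemma \ref{lemlocal}.
\end{proof}

\subsection{Maximal functions}
By a \emph{polynomial} we mean a finite sum $f(t)=\sum_wf[w]e(wt)$ with real frequencies $w$. For a polynomial $F\ge0$ and $0<\omega\le\infty$, let
\[
M_\omega F(t)=\sup_{\rho>1/\omega}\frac1{2\rho}\int_{t-\rho}^{t+\rho}F,\qquad MF=M_\infty F.
\]
Thus $M_\omega F$ increases with $\omega$, and $F\le MF$. The Fej\'er kernel $\Phi_D(h)=\sin^2(\pi Dh)/(\pi^2Dh^2)$ has Fourier transform $(1-|w|/D)_+$. Writing $\Pi_D(h)=D/(\pi(1+D^2h^2))$ for the Poisson kernel, we have
\begin{equation}\label{fejer}
\Phi_{2D}\le2\Phi_D,\qquad \frac{4D}{\pi^2}\,\one_{|h|\le1/(2D)}\le\Phi_D\lesssim\Pi_D.
\end{equation}

\begin{lemma}\label{lemmaximal}
Let $F\ge0$ be a polynomial, and let $0<\omega\le\Omega$.
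\begin{itemize}
\item[(i)] If $F$ has no frequency with $\omega<|w|<\Omega$, then $M_\Omega F\lesssim M_\omega F$. Here $\Omega=\infty$ is allowed.
\item[(ii)] If $\Omega<\infty$ and $p,\theta>0$, then $\{t:M_\omega F(t)\le p,\ M_\Omega F(t)>\theta p\}$ is an obstacle with band $[\omega,\Omega]$ and density $\lesssim1/\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $F_1=F*\Phi_\Omega$, or $F_1=F$ if $\Omega=\infty$. Then $F_1\ge0$, and its frequencies lie in $[-\omega,\omega]$. Using \eqref{fejer} and the semigroup property of the Poisson kernel, we get
\[
F_1=F_1*(2\Phi_{2\omega}-\Phi_\omega)\le2F_1*\Phi_{2\omega}\lesssim F*\Pi_\omega.
\]
So $F_1(t')\lesssim M_\omega F(t)$ whenever $|t'-t|\le2/\omega$. For $1/\Omega<\rho\le1/\omega$, the mean of $F$ on $[t-\rho,t+\rho]$ is at most a constant times the mean of $F_1$ on $[t-2\rho,t+2\rho]$, by \eqref{fejer}. This proves (i).

(ii) We may assume that $\theta>4$. On the $1/\Omega$-neighborhood $Z'$ of our set we have $M_\omega F\le2p$ and $M_\Omega F>\theta p/2$. So at each point of $Z'$, the mean of $F$ exceeds $\theta p/2$ for some radius $\rho\le1/\omega$. Suppose that an interval $I$ of length $1/\omega$ contains a point $t_0\in Z'$, and let $J=[t_0-2/\omega,t_0+2/\omega]$. Then $\int_JF\le8p/\omega$, and $M(F\one_J)>\theta p/2$ on $I\cap Z'$. The Hardy--Littlewood maximal inequality gives $|I\cap Z'|\lesssim1/(\theta\omega)$.
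\end{proof}

\subsection{A symmetric sum}
For a finitely supported function $a:\R\to[0,\infty)$ and $E>0$, write
\[
\widehat a(t)=\sum_qa(q)e(qt),\qquad|a|=\sum_qa(q),\qquad a_E(q)=a(q)(1-|q|/E)_+.
\]
Then $\widehat{a_E}=\widehat a*\Phi_E$. Call $a$ a \emph{profile} if $a(0)=1$ and $\widehat a\ge0$. For two profiles $a$ and $b$, let
\[
S_{E,D}(t)=\sum_qa_E(q)\,\widehat{b_D}(qt)=\sum_wb_D(w)\,\widehat{a_E}(wt).
\]
In both expressions every term is nonnegative.

\begin{lemma}\label{lemaverage}
Let $\widetilde a\ge0$ be finitely supported with $|\widehat{\widetilde a}(t)|\le K_1\widehat a(t)$ for all $t$. Let $f\ge0$ be a polynomial with $|f[w]|\le K_2b(w)$ for all $w$. For $0<E'\le E$, put
\[
F(t)=\sum_{E'\le|q|<E}\widetilde a(q)f(qt).
\]
Then $M_{E'D}F\lesssim K_1K_2\,MS_{E,D}$ for every $D>0$.
\end{lemma}
\begin{proof}
Let $|q|\ge E'$. By \eqref{fejer}, $(f*\Phi_D)(qt)$ is at least a constant times the mean of $t'\mapsto f(qt')$ over $|t'-t|\le1/(2D|q|)$. So for $\rho>1/(E'D)$,
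\[
\int_{t_0-\rho}^{t_0+\rho}f(qt)\,dt\lesssim\int_{t_0-2\rho}^{t_0+2\rho}(f*\Phi_D)(qt)\,dt.
\]
Since $\widetilde a(q)\le2\widetilde a_{2E}(q)$ for $|q|<E$, it follows that $M_{E'D}F\lesssim MF_1$, where
\[
F_1(t)=\sum_q\widetilde a_{2E}(q)(f*\Phi_D)(qt)=\sum_wf[w](1-|w|/D)_+\,(\widehat{\widetilde a}*\Phi_{2E})(wt).
\]
By \eqref{fejer} we have $|\widehat{\widetilde a}*\Phi_{2E}|\le2K_1\widehat{a_E}$. Hence $F_1\le2K_1K_2S_{E,D}$.
\end{proof}

\subsection{A line of homomorphisms}\label{subsecline}
Let $(\Gamma,G)$ be a Diophantine pair. Since $G$ is metrizable and connected, $\widehat G$ is countable and torsion-free. So we may fix injective homomorphisms $u:\Gamma\to\R$ and $v:\widehat G\to\R$. The dual of $v$ is a continuous homomorphism $\iota:\R\to G$ with dense image, characterized by $\chi(\iota(t))=e(v(\chi)t)$. Define $\phi_t\in\Hom(\Gamma,G)$ by
\[
\phi_t(\gamma)=\iota(u(\gamma)t).
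\]
These choices do not involve the norms. The group $\Hom(\Gamma,G)$ is closed in $G^\Gamma$, and hence compact.

\section{General case}\label{secgeneral}
Throughout this section $(\Gamma,G)$ is an arbitrary Diophantine pair.

\begin{theorem}[Converse to Dirichlet's theorem]\label{thmgeneral}
Fix $0<\eps<1$ and $0<\eta\le1/10$. If $c>0$ is small enough in terms of $\eps$ and $\eta$, then there exists $\phi\in\Hom(\Gamma,G)$ such that $\|\phi(\gamma)\|\ge r$ whenever $0<|\gamma|\le R$ and $(R,r)$ satisfies \eqref{small}.
\end{theorem}

\begin{proof}
By compactness it suffices to deal with finitely many pairs $(R,r)$, and we may ignore those with $N(R)=1$. Let $\lambda=1+\eta$. Round each $R$ and each $r$ up to a power of $\lambda$, and keep only the pairs which are maximal in the coordinatewise order. We are left with pairs $(R_k,r_k)$, $k=1,2,\ldots$, such that
\begin{equation}\label{chain}
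R_{k+1}\ge\lambda R_k,\qquad r_{k+1}\le r_k/\lambda.
\end{equation}
We will find $t$ such that $\phi_t$ has the required property for all of them.

For the moment fix $k$ and drop it from the notation. Put
\[
A=N(\eta R),\quad B=1/V(\eta r),\quad T=B/A,\quad\Delta^+=\Delta\big((1+4\eta)R,(1+4\eta)r\big).
\]
Since $\lambda(1+4\eta)\le1+10\eta$, condition \eqref{small} for the pair before rounding gives
\begin{equation}\label{Tbound}
1/T\le\Delta^+\le cT^{-\eps}.
\end{equation}
In particular $T>1$ and $\Delta^+<1$.

\medskip\noindent\emph{Step 1: Profiles.}
Let $P=u(B(0,\eta R))$ and $P'=u(B(0,(1+2\eta)R))$. Define
\[
a=A^{-1}\one_P*\one_P,\qquad\widetilde a=A^{-1}\one_{P'}*a.
\]
Then $a$ is a profile with $|a|=A$. We have $\widetilde a=1$ on $u(B(0,R))$, and $|\widehat{\widetilde a}|\le K_1\widehat a$ with $K_1=\#P'/A$. Put $E_0=2\max\{u(\gamma):|\gamma|\le R\}$.

Let $U=B(0,\eta r)\subset G$, and let $\mu_U$ be normalized Haar measure on $U$. Choose a trigonometric polynomial $\xi\ge0$ on $G$ with nonnegative Fourier coefficients, such that $\int\xi\,d\mu=1$ and $\int_U\xi\,d\mu\ge1/2$. (Approximate a bump function near $0$ by a trigonometric polynomial $p$, normalize $|p|^2$, and convolve it with its reflection.) Let $\nu=\mu_U*\mu_U*\xi$. Define $b(v(\chi))=\widehat\nu(\chi)$, and $b=0$ outside $v(\widehat G)$. Then $\widehat b=\nu\circ\iota$, so $b$ is a profile with $|b|=\nu(0)\le B$.

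Let $1/D_0$ be the least $h>0$ with $\|\iota(h)\|=\eta r$. It exists because $V(\eta r)<1$ and $\iota(\R)$ is dense. The function $g=\one_{B(0,(1+4\eta)r)}*\nu$ is at least $1/2$ on $B(0,(1+\eta)r)$. So by \eqref{fejer}, the nonnegative polynomial $f=(g\circ\iota)*\Phi_{D_0}$ satisfies
\begin{equation}\label{flarge}
f(y)\ge2/\pi^2>1/5\quad\text{whenever }\|\iota(y)\|\le r.
\end{equation}
Its frequencies lie in $[-D_0,D_0]$, and $|f[w]|\le K_2b(w)$ with $K_2=V((1+4\eta)r)$. Note that $K_1K_2A\le\Delta^+$.

\medskip\noindent\emph{Step 2: Obstacles.}
Call an index $i\ge0$ \emph{live} if $2^i\le A$. The function $E\mapsto|a_E|$ is continuous, nondecreasing, and equal to $1$ for small $E$. For live $i$, let $E_i$ be the largest $E\le E_0$ with $|a_E|\le2^{-i}A$. For all other $i$ let $E_i=E_*$, where $E_*>0$ is smaller than the preceding $E_i$ and than every $|u(\gamma)|$ with $0<|\gamma|\le R$. Define live indices $j$ and numbers $D_j$ in the same way from $b$, $B$, and $D_0$, taking $D_*$ smaller than every positive element of the support of $b$.

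For live $i$ and $j$, put
\begin{align*}
F_{ij}(t)&=\sum_{E_{i+1}\le|q|<E_i}a(q)\,\widehat{b_{D_j}}(qt),&
F'_{ij}(t)&=\sum_{D_{j+1}\le|w|<D_j}b(w)\,\widehat{a_{E_i}}(wt),\\
H_i(t)&=\sum_{E_{i+1}\le|q|<E_i}\widetilde a(q)f(qt).
\end{align*}
When speaking of $H_i$ we take $j=0$. Each of these polynomials is nonnegative and has frequencies bounded by $E_iD_j$. We seek a point $t$ at which
\begin{equation}\label{targets}
MF_{ij}\le T2^{(i+j)/2}2^{-i}A,\qquad MF'_{ij}\le T2^{(i+j)/2}2^{-j}B,\qquad MH_i\le1/5
\end{equation}
for all live $i,j$. By \eqref{flarge}, the last inequality implies that $\|\phi_t(\gamma)\|>r$ whenever $0<|\gamma|\le R$.

Let $n=3(i+j)+\lceil4\log_2T\rceil$, $\omega=E_nD_n$, and $\Omega=E_iD_j$. Note that $n>\max(i,j)$. With a large absolute constant $C_0$, consider also the inequalities
\begin{equation}\label{coarse}
M_\omega F_{ij}\le C_02^{-i}A,\qquad M_\omega F'_{ij}\le C_02^{-j}B,\qquad M_\omega H_i\le C_02^{-i}\Delta^+.
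\end{equation}
To each of our polynomials we attach the set of $t$ at which its inequality in \eqref{coarse} holds and its inequality in \eqref{targets} fails. By Lemma \ref{lemmaximal}(i), $M$ and $M_\Omega$ are comparable on this polynomial. So by Lemma \ref{lemmaximal}(ii) and \eqref{Tbound}, the set is an obstacle with band $[\omega,\Omega]$ and density
\begin{equation}\label{density}
\delta\lesssim c\,T^{-\eps}2^{-(i+j)/2}.
\end{equation}

\begin{claim}\label{claiminduction}
If $t$ lies in none of these obstacles, then \eqref{targets} holds at $t$.
\end{claim}
\begin{proof}
There are finitely many live pairs $(i,j)$, and we use downward induction on $i+j$. It is enough to verify \eqref{coarse}. Separating the term $w=0$, we have
\[
S_{E_i,D_n}\le2^{-i}A+\sum_{j'\ge n\text{ live}}F'_{ij'}.
\]
Since $n>j$, the induction hypothesis applies to each $F'_{ij'}$. As $B=TA$, we get
\[
MS_{E_i,D_n}(t)\lesssim2^{-i}A+T^2A\,2^{(i-n)/2}\lesssim2^{-i}A.
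\]
Now $\omega\le E_{i+1}D_n$, so Lemma \ref{lemaverage} gives the first and third inequalities in \eqref{coarse}. In the same way,
\[
MS_{E_n,D_j}(t)\le2^{-j}B+\sum_{i'\ge n\text{ live}}MF_{i'j}(t)\lesssim2^{-j}B+B\,2^{(j-n)/2}\lesssim2^{-j}B.
\]
Lemma \ref{lemaverage}, with the roles of $a$ and $b$ exchanged, gives the second inequality.
\end{proof}

\medskip\noindent\emph{Step 3: Comparing different scales.}
We now restore the index $k$. There is no bound on the ratios $\Omega/\omega$. What saves us is that few values of $k$ contribute substantially to any one load.

\begin{claim}\label{claimgrowth}
There is an absolute constant $C_1$ such that if $k<l$, $m\ge0$, and $C_1T_l2^m\le\lambda^{l-k}$, then
\[
E_m^{(l)}D_m^{(l)}\ge2E_0^{(k)}D_0^{(k)}.
\]
\end{claim}
\begin{proof}
Put $\theta=\lambda^{l-k}$, $E=2E_0^{(k)}$, and $D=D_0^{(k)}$. Symbols without an index refer to $l$. We show that $E_m\ge E$ and $D_m\ge D$.

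Choose $\gamma_0$ with $|\gamma_0|\le R_k$ and $u(\gamma_0)=E/4$. If $C_1\ge2$ then $|2\gamma_0|\le R_l$, so $E\le E_0$. Let $I$ be an open interval of length $2E$. The translates of $P\cap I$ by $8s\,u(\gamma_0)$, for integers $0\le s\le\theta/8$, are disjoint. By \eqref{chain} they lie in $u(B(0,(1+\eta)R_l))$, which has at most $B=TA$ elements because $\Delta^+<1$. Hence
\[
|a_E|\le\max_I\#(P\cap I)\le8TA/\theta\le2^{-m}A.
\]
Since $|a_E|\ge1$, the index $m$ is live for $a$, and $E_m\ge E$.

Next, $D\le D_0$ since $r_l\le r_k$. For each integer $0\le s\le\theta/3$, the intermediate value theorem gives $h_s\in[0,1/D]$ with $\|\iota(h_s)\|=3s\eta r_l$. Fix $y\in G$ and let $W=\{h:y+\iota(h)\in U\}$. The translates $W+h_s$ are disjoint, because $\diam U\le2\eta r_l$. So $W$ occupies at most a proportion $6/\theta$ of any interval of length $1/D$, and therefore $\int_W\Phi_D\lesssim1/\theta$. Since $\nu$ is an average of translates of $B\one_U$,
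\[
|b_D|=\int\nu(\iota(h))\Phi_D(h)\,dh\lesssim B/\theta.
\]
For $C_1$ large this is at most $2^{-m}B$. So $m$ is live for $b$, and $D_m\ge D$.
\end{proof}

Give each obstacle with indices $(k,i,j)$ the cost
\[
x=\sqrt c\;T_k^{-\eps/2}2^{-(i+j)/4}.
\]
The obstacles with a given $k$ have total cost $\lesssim\sqrt c$. If $l>k$ and an obstacle with indices $(l,i',j')$ has $\Omega\le E_0^{(k)}D_0^{(k)}$, then $C_1T_l2^{i'+j'}>\lambda^{l-k}$ by Claim \ref{claimgrowth}. Its cost is therefore $\lesssim\sqrt c\,\lambda^{-\eps(l-k)/8}2^{-(i'+j')/8}$. Summing, we obtain
\begin{equation}\label{later}
\sum\big\{x:\ l\ge k,\ \Omega\le E_0^{(k)}D_0^{(k)}\big\}\lesssim_{\eps,\eta}\sqrt c.
\end{equation}

Consider the load $L$ of an obstacle with indices $(k,i,j)$. The contribution of all $l\ge k$ is bounded by \eqref{later}. If some $l<k$ contributes, then $2E_0^{(l)}D_0^{(l)}>E_n^{(k)}D_n^{(k)}$, so $\lambda^{k-l}<C_1T_k2^n$ by Claim \ref{claimgrowth}. This bounds the number of such $l$, and we get
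\[
L\lesssim_{\eps,\eta}\sqrt c\,(1+i+j+\log T_k).
\]
For $c$ small it follows that $e^{2L}\le2T_k^{\eps/2}2^{(i+j)/4}$. By \eqref{density}, $4\delta e^{2L}\lesssim\sqrt c\,x$. Thus the family is sparse if $c$ is small enough. Lemma \ref{lemlocal} provides a point $t$ outside all the obstacles, and Claim \ref{claiminduction} finishes the proof.
\end{proof}

We now derive the two consequences announced in the introduction.

\begin{theorem}[Optimality, Jarn\'ik--Schmidt type theorem]\label{thmtame}
Every tame Diophantine pair has a badly approximable homomorphism, for which the constant in \eqref{BA} depends only on $K$. If moreover $\Gamma=\Z$, then the badly approximable points of $G$ form a set of dimension $\HD(G)$.
\end{theorem}
\begin{proof}
Let $\phi$ satisfy the conclusion of Theorem \ref{thmgeneral} with $\eta=1/10$, $\eps=1/(2K+2)$, and any sufficiently small $c$. Write $\Delta_s=\Delta(sR,sr)$, and suppose that $\Delta_K\le(c/K)^2$. Tameness gives $\Delta_2/\Delta_{1/10}\le K^2\Delta_2^{-K}$, so
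\[
c\,\Delta_{1/10}^\eps\ge(c/K)\,\Delta_2^{1/2}\ge\Delta_2.
\]
This is \eqref{small}. Hence $\Delta(K|\gamma|,Kr)>(c/K)^2$ whenever $\gamma\ne0$ and $r>\|\phi(\gamma)\|$. Since $V$ is right continuous, \eqref{BA} follows from \eqref{lineargrowth}.

Now let $\Gamma=\Z$, and take $u$ to be the inclusion, so that $\phi_t=\iota(t)$. Enumerate the rounded pairs $(R,r)$ arising from \eqref{small}, and let $\BB_n$ be the set of points which satisfy the conclusion of Theorem \ref{thmgeneral} for the first $n$ of them. For small $\rho$, let $h(\rho)$ be the least $h>0$ with $\|\iota(h)\|=\rho$.

In the sparse family constructed above we have $r_k<\diam G$. So by \eqref{chain}, the number of $k$ with $\eta r_k\ge\rho$ is $\lesssim1+\log(\diam G/\rho)$. The next index $k$, if there is one, satisfies $E_0^{(k)}D_0^{(k)}\ge1/h(\rho)$. By \eqref{later}, the obstacles with $\Omega\le1/h(\rho)$ have total cost $\lesssim_K\sqrt c\,(1+\log(\diam G/\rho))$. Lemma \ref{lemdimension} shows that $\HD(\bigcap_n\BB_n)\ge\HD(G)-O_K(\sqrt c)$. All points of this set are badly approximable, and we let $c\to0$.
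\end{proof}

\begin{corollary}\label{corconstants}
For any vector space norms on $\R^n$ and $\R^m$, with unit balls of volumes $v_1$ and $v_2$, there is a matrix $Y$ with
\[
v_1v_2\liminf_{|q|\to\infty}|q|^n\dist(Yq,\Z^m)^m\ge e^{-o(m+n)},
\]
uniformly in the norms.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thmgeneral} to $(\Z^n,\T^m)$ with $\eps=\eta$, and put $d=m+n$. Fix $y>0$ and let $R\to\infty$, with $r$ defined by $v_1v_2R^nr^m=y$. Then $\Delta(sR,sr)\to s^dy$ for each $s>0$. So \eqref{small} holds for all large $R$ provided that
\[
y^{1-\eta}<c(\eta,\eta)\big(\eta^\eta/(1+10\eta)\big)^d.
\]
The base of the exponential tends to $1$ as $\eta\to0$. Now let $\eta\to0$ sufficiently slowly as $d\to\infty$.
\end{proof}

\section{Doubling case}\label{secdoubling}
Claim \ref{claimgrowth} says nothing about obstacles which come from two unrelated norms. To combine such families we need obstacles whose densities are small compared with the widths of their bands. We construct these for doubling pairs. In this section implied constants may depend on the doubling constant, and $u$, $v$, $\phi_t$ are fixed as in \S\ref{subsecline}.

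\begin{proposition}\label{propdoubling}
Let $(\Gamma,G)$ be doubling, and let $w_0>0$. There exist $c>0$ and a countable family of obstacles with costs such that:
\begin{itemize}
\item[(i)] every member satisfies $\delta\le\frac18x\,(\omega/\Omega)^{1/400}$;
\item[(ii)] the members with $\Omega\le1$ have total cost at most $w_0$, and so do the members with $\Omega\in(\Xi/2,\Xi]$, for each $\Xi>0$;
\item[(iii)] for each $\gamma\ne0$, finitely many members cover $\{t:\Delta(|\gamma|,\|\phi_t(\gamma)\|)<c\}$.
\end{itemize}
\end{proposition}

It is important that the exponent in (i) does not depend on the doubling constant.

\begin{proof}
For $s\in\Z$, let $P_s=u(B(0,2^s))$. Let $W_s$ be the image under $v$ of the set of characters which map $B(0,2^{-s})$ into the arc $e([-\frac1{20},\frac1{20}])$. These sets are symmetric and contain $0$. Clearly $2P_s\subset P_{s+1}$. A character belonging to $W_s$ maps $B(0,2^{-s-1})$ into $e([-\frac1{40},\frac1{40}])$, so $2W_s\subset W_{s+1}$ as well.

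\begin{claim}\label{claimdual}
$\#W_s\asymp1/V(2^{-s})$.
\end{claim}
\begin{proof}
Let $r=2^{-s}$, let $K$ be the doubling constant, and write $\mu_\rho$ for normalized Haar measure on $B(0,\rho)$. If $v(\chi)\in W_s$ then $\widehat{\mu_r}(\chi)\ge1/2$. So Parseval's identity gives $\#W_s\le4/V(r)$.

If $v(\chi)\notin W_s$, choose $y\in B(0,r)$ with $|1+\chi(y)|\le2\cos(\pi/20)$. The measure $\mu_{2r}$ dominates $1/(2K)$ times the sum of $\mu_r$ and its translate by $y$. It follows that $|\widehat{\mu_{2r}}(\chi)|\le1-1/(100K)$. The $m$th convolution power of $\mu_{2r}$ is supported on $B(0,2mr)$, so
\[
\frac{(4m)^{-\log_2K}}{V(r)}\le\frac1{V(2mr)}\le\sum_\chi|\widehat{\mu_{2r}}(\chi)|^{2m}\le\#W_s+\frac{(1-1/(100K))^{2m-2}}{V(r)}.
\]
Taking $m$ large in terms of $K$ gives the lower bound.
\end{proof}

Thus every set $P$ among the $P_s$ and $W_s$ satisfies $\#(mP)\le(2m)^d\#P$ for all $m\in\N$, where $d\lesssim1$. Given such a set $P\ne\{0\}$, let $a=\one_P*\one_P/\#P$. This is a profile supported on $2P$, with $a\le1$ and $|a|=\#P$. Let $E_0>E_1>\cdots>E_I$ be the powers of two for which $2P$ meets $[E_i/2,E_i)$, and put $E_i=2^{I-i}E_I$ for $i>I$.

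\begin{claim}\label{claimstructure}
We have $|a_{E_i}|\lesssim2^{-i/6}\#P$ for $i\le I$. The number of indices $i$ with $E_i>8E_{i+1}$ is $\lesssim1$.
\end{claim}
\begin{proof}
Let $\sigma(E)$ be the largest number of points of $2P$ in a half-open interval of length $E$, so that $|a_E|\le2\sigma(E)$. Suppose that $i+3m\le I$. Choose points $p_l\in2P\cap[E_l/2,E_l)$ for $l=i,i+3,\ldots,i+3(m-1)$. Their $2^m$ subset sums lie in $[0,\frac87E_i)$ and are more than $E_{i+3m}$ apart. Hence some interval of length $2E_i$ contains at least $2^m\sigma(E_{i+3m})$ points of $(2m+2)P$.

On the other hand, take a maximal set of $z\in(2m+2)P$ for which the translates $z+P$ are disjoint. It has at most $(4m+6)^d$ elements, and the sets $z+2P$ cover $(2m+2)P$ (this is Ruzsa's covering lemma). So
\[
2^m\sigma(E_{i+3m})\le2(4m+6)^d\sigma(E_i).
\]
Fix $m$ with $2(4m+6)^d\le2^{m/2}$ and iterate. Since $\sigma(E_0)\lesssim\#P$, the first assertion follows.

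If $E_i>8E_{i+1}$, let $z_i$ be the largest element of $2P$ below $E_{i+1}$. Then $z_i>0$, and $2P$ misses $(z_i,4z_i]$. For two such indices $i<i'$ we have $z_{i'}<z_i/4$, so $2z_i-2z_{i'}\notin2P=P-P$. Thus the sets $P+2z_i$ are disjoint subsets of $5P$, and there are at most $10^d$ of them.
\end{proof}

Let $T$ be a large parameter. For each $s$ with $P_s\ne\{0\}$, let $s'$ be minimal with $\#W_{s'}\ge T\#P_s$. Among the pairs $(s,s')$ with the same $s'$, keep the one with the largest $s$. Number the remaining pairs by $k=1,2,\ldots$, so that both $s$ and $s'$ increase strictly with $k$.

Fix $k$. Let $A=\#P_s$ and $B=\#W_{s'}$, so that $B\asymp TA$. Let $a,(E_i),I$ be attached to $P_s$ as above, and let $b,(D_j),J$ be attached to $W_{s'}$. For $i\le I$ and $j\le J$, put $\Theta=\Theta_{ij}=T^{1/2}2^{(i+j)/12}$ and
\[
F_{ij}(t)=\sum_{E_i/2\le|q|<E_i}a(q)\,\widehat{b_{D_j}}(qt),\qquad
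F'_{ij}(t)=\sum_{D_j/2\le|w|<D_j}b(w)\,\widehat{a_{E_i}}(wt).
\]
We will construct finitely many obstacles outside of which
\begin{equation}\label{targets2}
MF_{ij}\le\Theta_{ij}2^{-i/6}A,\qquad MF'_{ij}\le\Theta_{ij}2^{-j/6}B\qquad(i\le I,\ j\le J).
\end{equation}

Let $n=n_{ij}=3(i+j)+\lceil18\log_2T\rceil$. Suppose that \eqref{targets2} holds at $t$ for all pairs of indices with sum greater than $i+j$. As in Claim \ref{claiminduction}, now using Claim \ref{claimstructure}, we have
\begin{align*}
MS_{E_i,D_n}(t)&\lesssim2^{-i/6}A+T^{1/2}B\,2^{(i-n)/12}\lesssim2^{-i/6}A,\\
MS_{E_n,D_j}(t)&\lesssim2^{-j/6}B+T^{1/2}A\,2^{(j-n)/12}\lesssim2^{-j/6}B.
\end{align*}
So Lemma \ref{lemaverage} gives
\begin{equation}\label{coarse2}
M_{E_iD_n/4}F_{ij}(t)\lesssim2^{-i/6}A,\qquad M_{E_nD_j/4}F'_{ij}(t)\lesssim2^{-j/6}B.
\end{equation}

We describe the obstacles for $F=F_{ij}$; those for $F'_{ij}$ are defined symmetrically. Cut the sequence $j,j+1,\ldots,n$ after each $j'$ with $D_{j'}>8D_{j'+1}$. By Claim \ref{claimstructure} this yields $g\le g_0$ blocks, where $g_0\lesssim1$. To a block $\{j_1,\ldots,j_2\}$ associate the band $[E_iD_{j_2}/4,\,E_iD_{j_1}]$. These bands are disjoint, and we list them in increasing order as $[\omega_h,\Omega_h]$, $h=1,\ldots,g$. Then $\omega_1=E_iD_n/4$, and $F$ has no frequency between two consecutive bands or above the last one. Moreover,
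\[
\prod_h\Omega_h/\omega_h\le4^g8^n\lesssim\Theta^{108}.
\]
With a large constant $C\lesssim1$, put
\[
\theta_h=\Theta^{1/(3g_0)}(\Omega_h/\omega_h)^{1/400},\qquad p_1=C2^{-i/6}A,\qquad p_{h+1}=C\theta_hp_h.
\]
By Lemma \ref{lemmaximal}(ii), the set
\[
Z_h=\{t:M_{\omega_h}F(t)\le p_h,\ M_{\Omega_h}F(t)>\theta_hp_h\}
\]
is an obstacle with band $[\omega_h,\Omega_h]$ and density $\lesssim1/\theta_h$. We give it the cost $x=\Theta^{-1/(4g_0)}$. Then (i) holds for $T$ large.

Suppose that $t$ satisfies \eqref{coarse2} and lies in no $Z_h$. Using Lemma \ref{lemmaximal}(i) to pass from each band to the next, we find that $M_{\omega_h}F(t)\le p_h$ for all $h$. One more application gives
\[
MF(t)\le p_{g+1}\lesssim\Theta^{1/3+108/400}\,2^{-i/6}A.
\]
For $T$ large this is at most $\Theta2^{-i/6}A$. By downward induction on $i+j$, \eqref{targets2} holds outside our obstacles.

To prove (iii), fix $\gamma\ne0$ and let $s_0$ be minimal with $|\gamma|\le2^{s_0-1}$. Consider the retained pair $(s,s')$ with $s'=s_0'$, for which $s\ge s_0$. Then $q=u(\gamma)$ lies in $P_{s-1}$, so $a(q)\ge\#P_{s-1}/\#P_s\gtrsim1$. If $\|\phi_t(\gamma)\|\le2^{-s'}$, then $\cos(2\pi qwt)\ge1/2$ for all $w\in2W_{s'}$. Hence
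\[
\widehat{b_{D_0}}(qt)\ge\tfrac12|b_{D_0}|\ge\tfrac14|b_{2D_0}|\ge B/8.
\]
So $F_{i0}(t)\gtrsim TA$ for some $i$, which contradicts \eqref{targets2} when $T$ is large. Therefore, outside the obstacles attached to this pair, Claim \ref{claimdual} gives
\[
\Delta(|\gamma|,\|\phi_t(\gamma)\|)\gtrsim\#P_{s_0}/\#W_{s_0'}\gtrsim1/T.
\]

It remains to prove (ii). Every obstacle with indices $(k,i,j)$ satisfies
\[
E_n^{(k)}D_n^{(k)}\le\Omega\le E_0^{(k)}D_0^{(k)}.
\]
If $p\in2P_s$, then $p,2p,\ldots,2^mp\in2P_{s+m}$, and likewise for $W_s$. It follows that
\begin{equation}\label{growth2}
E_n^{(l)}D_n^{(l)}\ge4^{l-k-n}E_0^{(k)}D_0^{(k)}\quad\text{for }0\le n\le l-k.
\end{equation}
Given $\Xi$, let $k$ be the first index with $E_0^{(k)}D_0^{(k)}>\Xi/2$. By \eqref{growth2}, an obstacle with indices $(l,i,j)$ and $\Omega\le\Xi$ has $l\le k+n_{ij}$. If also $\Omega>\Xi/2$, then $l\ge k$. So the obstacles with $\Omega\in(\Xi/2,\Xi]$ have total cost
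\[
\lesssim\sum_{i,j\ge0}(n_{ij}+1)\,\Theta_{ij}^{-1/(4g_0)},
\]
which tends to $0$ as $T\to\infty$. Finally, the first nonzero sets $P_s$ and $W_s$ give a lower bound for $E_0^{(1)}D_0^{(1)}$ which is independent of $T$. So for $\Xi=1$ the index $k$ is bounded independently of $T$, by \eqref{growth2}. Hence the total cost of the obstacles with $\Omega\le1$ tends to $0$ as well.
\end{proof}

\begin{theorem}[Schmidt's conjecture for doubling norms]\label{thmschmidt}
Given countably many pairs of norms which make $(\Gamma,G)$ a doubling Diophantine pair, some homomorphism is badly approximable for all of them. If $(\Gamma,G)=(\Z^n,\T^m)$, then the set of such homomorphisms has dimension $mn$.
\end{theorem}
\begin{proof}
Fix $0<w\le10^{-4}$. For $h=1,2,\ldots$, apply Proposition \ref{propdoubling} to the $h$th pair of norms with $w_0=2^{-h}w$, obtaining a constant $c_h$ and a family of obstacles. In the union of these families, (ii) bounds the load of any obstacle by $w(\log_2(\Omega/\omega)+2)$. So $e^{2L}\le2(\Omega/\omega)^{1/400}$, and by (i) every finite subfamily is sparse.

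The conditions
\[
\Delta_h(|\gamma|_h,\|\phi(\gamma)\|_h)\ge c_h\qquad(h\ge1,\ \gamma\ne0)
\]
on $\phi$ are closed, since $V_h$ is right continuous. By (iii) and Lemma \ref{lemlocal}, any finite number of them are satisfied by some $\phi_t$. By compactness some $\phi$ satisfies all of them. By \eqref{lineargrowth}, it is badly approximable for every pair of norms.

If $(\Gamma,G)=(\Z^n,\T^m)$, choose $u$ and $v$ so that the $mn$ products of their values on the standard bases are rationally independent and lie in $[-1,1]$. Then $t\mapsto\phi_t$ has dense image in $\T^{mn}$ and is $1$-Lipschitz for the maximum norm. By (ii), the obstacles with $\Omega\le1/\rho$ have total cost at most $2w\log(1/\rho)+1$ for $\rho\le1$. So by Lemma \ref{lemdimension}, the conditions above define a set of dimension at least $mn-4w$. Let $w\to0$.
\end{proof}

\section{Banach space case}\label{secbanach}
Let $\Lambda$ be a cobounded subgroup of a real Banach space $X$ which is not dense. Here no tameness is needed, because we can move along straight lines in every direction.

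\begin{theorem}[Dirichlet-type theorem]\label{thmbanach}
The function $\psi(q)=e_q/q$ is an optimal uniformly Dirichlet function. In fact, there exists $x\in X$ such that $\dist(qx,\Lambda)\ge e_q/1000$ for all $q\in\N$.
\end{theorem}
\begin{proof}
We first show that the entropy numbers cannot decrease quickly.

\begin{lemma}\label{lementropy}
$e_{mn}\ge e_n/(4m)$ for all $m,n\in\N$. In particular, every $e_n$ is positive.
\end{lemma}
\begin{proof}
Let $0<R<e_n$ and $\delta=R/(2m)$. There are points $z_0,\ldots,z_n$ whose mutual distances modulo $\Lambda$ exceed $R$. By continuity there are points $y_j$, $0\le j<m$, with $\dist(y_j,\Lambda)=j\delta$. The $m(n+1)$ points $z_i+y_j$ are at least $\delta$ apart modulo $\Lambda$, so $e_{mn}\ge\delta/2$. Finally, $e_1>0$ because $\Lambda$ is not dense.
\end{proof}

The next lemma takes the place of the simplex lemma.

\begin{lemma}\label{lemhole}
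If $Q\in\N$ and $0<Q\rho<e_{2Q+1}$, then every ball $B(x,\rho)$ contains a point at distance at least $5\rho/6$ from $\bigcup_{q\le Q}\Lambda/q$.
\end{lemma}
\begin{proof}
Suppose not, and consider the group $L=\{(q,p-qx):q\in\Z,\ p\in\Lambda\}$. Let $\xi$ be a unit vector. The point $x+\rho\xi$ is within $5\rho/6$ of some $p/q$ with $q\le Q$. Multiplying $p$ and $q$ by an integer, we may assume that $q>Q/2$. We thus obtain $(q,y)\in L$ with
\begin{equation}\label{step}
Q/2<|q|\le Q,\qquad\big\|y-|q|\rho\xi\big\|\le\tfrac56|q|\rho,
\end{equation}
and $q>0$. Applying this to $-\xi$ and negating the result, we also obtain a solution of \eqref{step} with $q<0$.

Fix $z\in X$. Suppose that $(q_0,y_0)\in L$ satisfies $|q_0|\le Q$ and $\|z-y_0\|>Q\rho$. Let $\xi$ be the direction of $z-y_0$, and choose a solution of \eqref{step} with $qq_0\le0$. Then
\[
|q_0+q|\le Q,\qquad\|z-y_0-y\|\le\|z-y_0\|-Q\rho/12.
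\]
Starting from $(0,0)$, after finitely many such steps we reach $(q,y)\in L$ with $|q|\le Q$ and $\|z-y\|\le Q\rho$. So the $2Q+1$ sets $-qx+\Lambda+B(0,Q\rho)$ with $|q|\le Q$ cover $X$. This contradicts $Q\rho<e_{2Q+1}$.
\end{proof}

For $k\ge0$, let $Q_k=4^k$ and $\rho_k=e_{3Q_k}/(2Q_k)$. Starting from $x_{-1}=0$, use Lemma \ref{lemhole} to choose $x_k\in B(x_{k-1},\rho_k)$ at distance at least $5\rho_k/6$ from $\bigcup_{q\le Q_k}\Lambda/q$. Since $\rho_{k+1}\le\rho_k/4$, the points $x_k$ converge to a point $x$ with $\|x-x_k\|\le\rho_k/3$. Given $q$, choose $k$ with $q\le Q_k<4q$. By Lemma \ref{lementropy},
\[
\dist(qx,\Lambda)\ge q\rho_k/2\ge e_{12q}/16\ge e_q/768.
\]
Thus $\|x-z\|\ge\psi(H(z))/768$ for all $z\in\Q\Lambda$. If $z\to x$, this forces $H(z)\to\infty$. So no function which is $o(\psi)$ is Dirichlet (cf. \cite[\S2.1]{FSU}).

It remains to show that $\psi$ is uniformly Dirichlet. Let $x\in X$ and $Q\in\N$. The pigeonhole principle, applied to $0,x,\ldots,Qx$, gives $1\le q\le Q$ and $p\in\Lambda$ with
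\[
\|x-p/q\|\le3e_Q/q\le3\psi(q)\le3\psi(H(p/q)).
\]
If $e_Q\to0$, these points converge to $x$ and we are done. Otherwise $e_\infty:=\inf_ne_n$ is positive. In that case, for every $q$ there exists $p\in\Lambda$ with
\[
\|x-p/q\|\le2e_1/q\le(2e_1/e_\infty)\,\psi(H(p/q)),
\]
and we let $q\to\infty$.
\end{proof}

\end{document}
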